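\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{kg}{Theorem (Khintchine-Groshev without monotonicity)}

\newcommand{\I}{\mathbb{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\ve}{\varepsilon}
\newcommand{\nz}{\setminus\{\mathbf{0}\}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dimB}{\overline{\dim}_{\mathrm{B}}\,}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

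\begin{document}

\title{The Khintchine-Groshev theorem for general targets:\\ the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a bounded set $E\subset\R^m$, let $\cA_{n,m}(\psi,E)$ consist of the $n\times m$ matrices $\X$ such that $\q\X+\vv p$ comes within $\psi(|\q|)$ of $E$ for infinitely many integer vectors $(\vv p,\q)$. When $E$ is a point, the Khintchine-Groshev criterion for the measure of this set is known to hold for all $\psi$, monotonic or not, exactly when $nm>1$. We prove that it holds for every set $E$ of upper box dimension less than $n+m-2$, and that it can fail when the dimension equals $n+m-2$. The target may also change with $|\q|$, and we obtain an asymptotic formula for the number of solutions. The proof rests on an entropy estimate for a random walk on cosets.
\end{abstract}

\section{Introduction}

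Fix integers $n,m\ge1$. We regard the points $\X$ of $\I^{nm}:=[0,1]^{nm}$ as $n\times m$ matrices and the points $\q$ of $\Z^n$ as rows. The symbol $|\cdot|$ stands for the supremum norm of a vector and for the Lebesgue measure of a set, and $\R^+:=[0,\infty)$. For a subset $A$ of $\R^m$ or of $\T^m:=\R^m/\Z^m$, write
$$
A^{(t)}:=\{\vv y:\dist(\vv y,A)<t\}
$$
for its $t$-neighbourhood in that space. Given $\psi:\N\to\R^+$ and a non-empty bounded set $E\subset\R^m$, called the \emph{target}, let $\cA_{n,m}(\psi,E)$ be the set of $\X\in\I^{nm}$ for which
\begin{equation}\label{ineq}
\dist(\q\X+\vv p,E)<\psi(|\q|)
\end{equation}
has infinitely many solutions $(\vv p,\q)\in\Z^m\times(\Z^n\nz)$. The subset $\cA'_{n,m}(\psi,E)$ is defined in the same way, using only the solutions with $\gcd(\vv p,\q)=1$.

The classical theory deals with targets consisting of one point. Its central result now has the following form.

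\begin{kg}
Let $nm>1$, $\vv y\in\R^m$ and $\psi:\N\to\R^+$. Then $|\cA_{n,m}(\psi,\{\vv y\})|$ is $0$ or $1$ according as $\sum_h h^{n-1}\psi(h)^m$ converges or diverges.
\end{kg}

For $\vv y=\vv0$ this was completed by Beresnevich \& Velani \cite{BV}, who added the case $n=2$ to the results of Gallagher \cite{G} and Schmidt \cite{Sch}, and who treated $\cA'_{n,m}$ as well. For general $\vv y$, the range $nm>2$ is due to Ennola \cite{En}, Sprind\v zuk \cite{Sp} and Allen \& Ram\'irez \cite{AR}. Kim \cite{K}, following Hauke \cite{H}, settled the case $(n,m)=(2,1)$, and Allen, Hauke-Treuer \& Ram\'irez \cite{AHR} recently settled $(n,m)=(1,2)$. The example of Duffin \& Schaeffer \cite{DS} shows that the statement is false when $nm=1$.

For other targets the picture is far less complete. If $n\ge3$ then primitive vectors $\q$ make up a positive proportion of those of any given norm, and Sprind\v zuk's independence argument \cite[\S I.5]{Sp} works for targets of any shape. If $n\le2$ the shape matters. The interplay between the shape and monotonicity is discussed in \cite[\S1.1]{BHV}. Hauke-Treuer \& Ram\'irez \cite{HR} have removed monotonicity for the hyperbolic regions of multiplicative approximation, and they raise the question of which geometric properties make such a removal possible.

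Our main result shows that a bound on the upper box dimension $\dimB E$ is all that is needed.

\begin{theorem}\label{t1}
Let $\psi:\N\to\R^+$ and let $E\subset\R^m$ be a non-empty bounded set with
\begin{equation}\label{dim}
\dimB E<n+m-2 .
\end{equation}
Then
$$
|\cA_{n,m}(\psi,E)|=|\cA'_{n,m}(\psi,E)|=
\begin{cases}
0&\text{if }\ \sum_{h=1}^\infty h^{n-1}|E^{(\psi(h))}|<\infty,\\[1ex]
1&\text{if }\ \sum_{h=1}^\infty h^{n-1}|E^{(\psi(h))}|=\infty.
\end{cases}
$$
\end{theorem}

\noindent If $E$ is a point then \eqref{dim} says precisely that $nm>1$. Thus Theorem \ref{t1} contains the theorem above, and in particular Theorems 1 and 2 of \cite{BV}. For $n\ge3$ condition \eqref{dim} always holds. For $n\le2$ it cannot be relaxed.

\begin{theorem}\label{t2}
Let $n\in\{1,2\}$ and $m\ge1$. There exist a countable compact set $E\subset\R^m$ with $\dimB E=n+m-2$ and a function $\psi:\N\to\R^+$ such that
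$$
\sum_{h=1}^\infty h^{n-1}|E^{(\psi(h))}|=\infty\qquad\text{and}\qquad|\cA_{n,m}(\psi,E)|=0 .
$$
\end{theorem}

\noindent Since this set is countable, neither Hausdorff nor packing dimension can be used in \eqref{dim}.

By way of illustration, let $\mathcal K$ be the middle third Cantor set and $s:=\log2/\log3$, and let $\psi$ be arbitrary. For almost all $(x_1,x_2)$, the inequality
$$
\dist(q_1x_1+q_2x_2,\mathcal K+\Z)<\psi(|\q|)
$$
has infinitely many solutions if and only if $\sum h\,\psi(h)^{1-s}=\infty$. Likewise, the system
$$
\dist(qx_1,\mathcal K+\Z)<\psi(|q|),\qquad\dist(qx_2,\Z)<\psi(|q|)
$$
has infinitely many solutions if and only if $\sum\psi(h)^{2-s}=\infty$.

We shall derive Theorem \ref{t1} from a quantitative statement, in which the neighbourhoods of $E$ are replaced by Borel sets $A_h\subset\T^m$ that need bear no relation to one another. Given $C\ge1$ and $0<\eta\le1$, consider the following condition on a set $A\subset\T^m$:
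\begin{equation}\tag{$\mathrm R_n$}\label{R}
|A^{(t)}|\ \le\ |A|+Ct^\eta\big(|A|+t^{2-n}\big)\qquad\text{for all }0<t\le1 .
\end{equation}
If $n\ge3$, every set satisfies \eqref{R} with $C=\eta=1$. If $n=2$, the condition amounts to $|A^{(t)}\setminus A|=O(t^\eta)$. Put
$$
\cN(\X,Q):=\#\{\q\in\Z^n:0<|\q|\le Q,\ \q\X\bmod1\in A_{|\q|}\},\qquad
\Phi(Q):=\sum_{0<|\q|\le Q}|A_{|\q|}| .
$$

\begin{theorem}\label{t3}
Let $A_1,A_2,\ldots\subset\T^m$ be Borel sets satisfying \eqref{R} with the same $C$ and $\eta$, and suppose that $\sum_h h^{n-1}|A_h|=\infty$. Then there is $\gamma=\gamma(\eta)>0$ such that for almost all $\X\in\I^{nm}$
\begin{equation}\label{asymp}
\cN(\X,Q)=\Phi(Q)+O\Big(\Phi(Q)\exp\big(-(\log\Phi(Q))^\gamma\big)\Big)\qquad\text{as }Q\to\infty .
\end{equation}
\end{theorem}

\noindent By Lemma \ref{lreg} below we may take $A_h=E_h^{(\psi(h))}$, where the $E_h$ are any sets with $|E_h^{(t)}|=O(t^{m-s})$ uniformly in $h$, for some $s<n+m-2$. The special case of balls covers centres that move with $|\q|$, as in \cite[Conjecture 2]{AR}, and gives the asymptotic behaviour asked for in \cite[\S5]{BV} when $\psi\le1/2$.

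Let us indicate where the difficulty lies. Suppose that $E$ has dimension $s$. The standard estimate for the overlap between two heights in the ratio $a/b$, where $a\le b$, has an error term with the factor $b^{-c}$, where $c=n+m-1-s$. The sum over $a$ and $b$ converges only if $c>2$. For a point this is the range $nm>2$, and the case $nm=2$ is the borderline $c=2$. There the proofs in \cite{G,BV,K,AHR} discard the solutions that fail a suitable coprimality condition. Theorem \ref{t1} concerns the whole range $c>1$, and a general target comes with no notion of coprimality. We keep the idea of discarding a few solutions, but select them by means of a matching in a graph. If too many were discarded, then a certain random walk would have more entropy than the arithmetic of its heights permits. This is the content of Theorem \ref{tcos}, which is the core of the paper.

Theorems \ref{t1} and \ref{t3} are proved in \S\S\ref{prelim}--\ref{indep}. Targets that depend on the vector $\q$ are considered in \S\ref{multi}, and Theorem \ref{t2} is proved in \S\ref{crit}.

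\section{Preliminaries}\label{prelim}

The purpose of this section is to derive Theorems \ref{t1} and \ref{t3} from an independence statement, Theorem \ref{tind}. We identify $\I^{nm}$ with $\T^{nm}$ and use the Vinogradov symbol $\ll$ in the usual way. The functions $\mu$, $\tau$ and $\omega$ are the M\"obius function, the number of divisors and the number of distinct prime divisors.

A continuous surjective homomorphism of tori preserves Lebesgue measure. This gives the following familiar fact; compare \cite[Chapter I, Lemmas 8 and 9]{Sp}.

\begin{lemma}\label{lspr}
Let $\X$ be uniformly distributed in $\I^{nm}$ and let $\q,\q'\in\Z^n\nz$. Then $\q\X$ is uniformly distributed in $\T^m$. If $\q$ and $\q'$ are not parallel, then $\q\X$ and $\q'\X$ are independent as points of $\T^m$.
\end{lemma}

The next lemma connects \eqref{dim} with \eqref{R}.

\begin{lemma}\label{lreg}
Let $0\le s<n+m-2$ and $C_0\ge1$. There are $C$ and $\eta$, depending only on $n,m,s,C_0$, with the following property. If $E\subset\T^m$ and $|E^{(t)}|\le C_0t^{m-s}$ for $0<t\le1$, then $E^{(\delta)}$ satisfies \eqref{R} for every $\delta\ge0$.
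\end{lemma}

\begin{proof}
We may assume that $n\le2$ and $\delta>0$. We use the inequality
\begin{equation}\label{kneser}
|E^{(\lambda\delta)}|\le\lambda^m|E^{(\delta)}|\qquad(\lambda\ge1),
\end{equation}
which goes back to Kneser \cite{Kn}. By monotone convergence it is enough to check it for finite $E$. Lift $E$ to a periodic subset of $\R^m$, and assign each point of $\R^m$ to the lexicographically first of its nearest points in this set. By the triangle inequality, the set $V_{\vv e}$ of points assigned to $\vv e$ is star-shaped about $\vv e$. Hence $|V_{\vv e}\cap\{\vv e\}^{(\lambda\delta)}|\le\lambda^m|V_{\vv e}\cap\{\vv e\}^{(\delta)}|$. Summing over $\vv e$ modulo $\Z^m$ gives \eqref{kneser}.

Since $m-s>2-n$, there is $\eta\in(0,1)$ with $(1-\eta)(m-s)\ge2-n+\eta$. If $\delta\ge t^{1-\eta}$, then \eqref{kneser} gives $|E^{(\delta+t)}|\le(1+2^mt^\eta)|E^{(\delta)}|$. Otherwise $\delta+t\le2t^{1-\eta}$, and so $|E^{(\delta+t)}|\le2^mC_0t^{2-n+\eta}$.
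\end{proof}

Partition $\Z^n\nz$ into $2n$ \emph{cones} according to the least $i$ with $|q_i|=|\q|$ and the sign of this $q_i$. Each cone is a union of rays $\{\vv v,2\vv v,\ldots\}$ with $\vv v$ primitive, and vectors on different rays of a cone are not parallel. Given the sets $A_h$, let
$$
B_\q:=\{\X\in\I^{nm}:\q\X\in A_{|\q|}\}\qquad\text{and}\qquad\nu_h:=h^{n-1}|A_h| .
$$
We write $y^+:=\max\{y,0\}$.

\begin{theorem}[independence on average]\label{tind}
Let the Borel sets $A_h$ satisfy \eqref{R} with the same $C$ and $\eta$. Let $\cC$ be the set of $\q$ with $|\q|\le Q$ in one of the cones, let $\Xi:=\sum_{h\le Q}\nu_h$ and let $\Theta\ge\max\{2,\Xi\}$. Then there are Borel sets $B'_\q\subset B_\q$ such that
\begin{align}
\sum_{\q\in\cC}|B_\q\setminus B'_\q|&\ \ll\ \Xi\,e^{-(\log\Theta)^\gamma},\label{loss}\\
\sum_{\q,\q'\in\cC}\big(|B'_\q\cap B'_{\q'}|-|B_\q||B_{\q'}|\big)^+&\ \ll\ \Xi\,\Theta\,e^{-(\log\Theta)^\gamma}.\label{var}
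\end{align}
Here $\gamma\in(0,1)$ depends only on $\eta$, and the implied constants only on $n,C,\eta$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t3} assuming Theorem \ref{tind}]
Suppose that $\Phi(Q)\ge2$ and take $\Theta=\Phi(Q)$. Let $f:=\sum_{\q\in\cC}1_{B'_\q}$ and $\Phi_\cC:=\sum_{\q\in\cC}|B_\q|$. Then
$$
\int(f-\Phi_\cC)^2\,d\X=\sum_{\q,\q'\in\cC}\big(|B'_\q\cap B'_{\q'}|-|B_\q||B_{\q'}|\big)+2\Phi_\cC\sum_{\q\in\cC}|B_\q\setminus B'_\q| .
$$
Apply \eqref{loss}, \eqref{var} and the Cauchy-Schwarz inequality, use \eqref{loss} again to return from $B'_\q$ to $B_\q$, and sum over the cones. We obtain
\begin{equation}\label{L1}
\int|\cN(\X,Q)-\Phi(Q)|\,d\X\ \ll\ \Phi(Q)\exp\big(-\tfrac12(\log\Phi(Q))^\gamma\big).
\end{equation}

Let $T_j:=\exp((\log j)^{2/\gamma})$. For each large $j$ consider the least and the greatest $Q\in\N$ with $T_j\le\Phi(Q)<T_{j+1}$, if there are any. By \eqref{L1}, the inequality $|\cN(\X,Q)-\Phi(Q)|\le\Phi(Q)/j$ holds at both of these values outside a set of measure $O(j^{-2})$. So for almost every $\X$ it holds at both values for all large $j$. Now $\cN$ is monotonic in $Q$ and $T_{j+1}/T_j=1+O(j^{-1/2})$. Therefore $\cN(\X,Q)=(1+O(j^{-1/2}))\Phi(Q)$ whenever $T_j\le\Phi(Q)<T_{j+1}$. This gives \eqref{asymp} with exponent $\gamma/3$.
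\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} assuming Theorem \ref{tind}]
By Lemma \ref{lspr}, the mean number of $\vv p$ satisfying \eqref{ineq} for a given $\q$ is $|E^{(\psi(|\q|))}|$. This proves the convergence part.

In the divergence part we may replace $\psi$ by $\min\{\psi,1/4\}$. We may also split $E$ into finitely many pieces of diameter at most $1/4$ and keep one for which the sum diverges. Let $\cN_d$ be the number of solutions of \eqref{ineq} with $0<|\q|\le Q$ and $d\mid\gcd(\vv p,\q)$. It is the function $\cN(\X,Q/d)$ attached to the sets $(d^{-1}E)^{(\psi(dh)/d)}$, $h\in\N$. These sets embed in $\T^m$, and they satisfy \eqref{R} uniformly in $h$ by Lemma \ref{lreg}. The mean of $\cN_d$ is
$$
\Phi_d=d^{-m}\sum_{h\le Q/d}r_n(h)\,|E^{(\psi(dh))}|,\qquad r_n(h):=(2h+1)^n-(2h-1)^n .
$$
We have $r_n(h)\le r_n(dh)$, and $r_n(h)\le r_n(dh)/d$ if $n\ge2$. Since \eqref{dim} forces $nm>1$, it follows that $\Phi_d\le d^{-2}\Phi_1$. Thus $\int|\cN_d-\Phi_d|\,d\X\le2d^{-2}\Phi_1$. By \eqref{L1}, for each fixed $d$ this integral is also $o(\Phi_1)$ as $Q\to\infty$.

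Consequently the number $\sum_d\mu(d)\cN_d$ of coprime solutions differs by $o(\Phi_1)$ in $L^1$ from the constant $\sum_d\mu(d)\Phi_d\ge(2-\zeta(2))\Phi_1$. It therefore tends to infinity in measure. Being monotonic in $Q$, it tends to infinity almost everywhere.
\end{proof}

\section{Thin systems of cosets}\label{cosets}

In this section $(\cdot,\cdot)$ and $[\cdot,\ldots,\cdot]$, applied to integers, denote the greatest common divisor and the least common multiple. Let $r\in\N$ and put $G_h:=(h^{-1}\Z/\Z)^r$. Then $\#G_h=h^r$, $G_h\cap G_{h'}=G_{(h,h')}$ and $G_h+G_{h'}=G_{[h,h']}$.

Fix $c>1$ and $C_1,R\ge1$. A \emph{thin system} consists of an integer $N\ge1$, a real number $D>1$, a set $S$ of at most $D^R$ divisors of $N$, and for each $h\in S$ a real number $D_h\ge D$ and a union $U_h\subset G_N$ of cosets of $G_h$, such that
\begin{equation}\label{thin}
\#\big(U_h\cap(z+G_{hb})\big)\le C_1b^{-c}\,\#G_{hb}\qquad\text{whenever }z\in G_N,\ \ hb\mid N,\ \ b\le D_h .
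\end{equation}
Given $h,h'\in S$, write $h'/h=a/b$ in lowest terms, so that $[h,h']=ha=h'b$. Call $\{h,h'\}$ a \emph{$K$-pair} if
\begin{equation}\label{Kpair}
a\le D_h,\qquad b\le D_{h'},\qquad e^K\le ab<e^{2K}.
\end{equation}
For $z\in G_N$, let $M_K(z)$ be the largest number of disjoint $K$-pairs in $\{h\in S:z\in U_h\}$.

\begin{theorem}\label{tcos}
There are $\gamma_0=\gamma_0(c)\in(0,1)$ and $K_0=K_0(c,C_1,R)$ such that every thin system satisfies
$$
\sum_{z\in G_N}M_K(z)\ \le\ \exp(-K^{\gamma_0})\sum_{h\in S}\#U_h\qquad\text{for all }K\ge K_0 .
$$
\end{theorem}

The proof compares the randomness used by a walk with the cost of describing its outcome. In this respect it resembles the `entropy compression' arguments originating in the work of Moser \& Tardos \cite{MT}.

\subsection{Two probabilistic lemmas}

All random variables below take finitely many values, and $\HH$ denotes Shannon entropy with natural logarithms. We use the chain rule, the fact that conditioning does not increase entropy, and Gibbs' inequality
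\begin{equation}\label{gibbs}
\HH(W)\le\EE\log\frac1{f(W)}+\log\sum_wf(w),
\end{equation}
which holds for any positive weights $f$ on a set containing the values of $W$.

The first lemma uses a device familiar from the study of persistence probabilities, namely looking at the position of a maximum; compare \cite{DDG}.

\begin{lemma}\label{lrec}
Let $(\sigma_t)_{t\in\Z}$ be a stationary reversible Markov chain on a finite set, and let $v$ be a real function on this set. Then for every $i\in\N$
$$
\PP\big(v(\sigma_0)>v(\sigma_t)\text{ for }1\le t\le i\big)\le(i+1)^{-1/2}.
$$
\end{lemma}

\begin{proof}
Let $u(\sigma_0)$ be the probability of this event given $\sigma_0$. Given $\sigma_0$, the past and the future are independent and have the same law. Hence $\EE\,u(\sigma_0)^2$ is the probability that $v(\sigma_0)>v(\sigma_t)$ for $0<|t|\le i$. The translates of the latter event by $0,1,\ldots,i$ are disjoint, so its probability is at most $1/(i+1)$. The Cauchy-Schwarz inequality finishes the proof.
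\end{proof}

The second lemma is an entropy substitute for the estimate of Dyer \& Harman \cite{DH} for sums of greatest common divisors, which is the tool used in \cite{HR}.

\begin{lemma}\label{lgcd}
Let $h,h'$ be random positive integers whose joint law is symmetric, and write $h'/h=a/b$ in lowest terms. Then for $0<\kappa\le1$
$$
\HH(h'\mid h)\le\HH(b)+\kappa\,\HH(h)+\log(1/\kappa)\,\EE\,\omega(b)+8\,\EE\log\tau(b).
$$
\end{lemma}

\begin{proof}
First let $X,Y$ be any integer valued random variables. Put $W:=Y-X$ and $\delta:=\PP(W\ne0)$. We claim that
\begin{equation}\label{onevar}
\HH(Y\mid X)+\HH(X\mid Y)\le\HH(W)+2\kappa\,\HH(X)+\delta\log(1/\kappa)+8\,\EE\log(1+|W|).
\end{equation}
We may assume that $\delta>0$. Let $I$ be the indicator of $W\ne0$. The left hand side equals $\HH(W\mid X)+\HH(W\mid Y)$, and $\HH(W)=\HH(I)+\HH(W\mid I)$. So the left hand side is at most
\begin{equation}\label{onevar2}
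\HH(W)+\HH(W\mid I)+\HH(I\mid X)+\HH(I\mid Y)-\HH(I).
\end{equation}
By \eqref{gibbs} with the weights $(1+|w|)^{-2}$ on $\Z\setminus\{0\}$,
$$
\HH(W\mid I)\le2\,\EE\log(1+|W|)+\delta .
$$
Let $x_0$ be a most likely value of $X$, so that $\PP(X\ne x_0)\le-\log\PP(X=x_0)\le\HH(X)$. Write $I=I_1+I_2$, where $I_1:=I\,1_{X=x_0}$. Then
$$
\HH(I\mid X)+\HH(I\mid Y)\le\HH(I_1)+\HH(I_2)+\HH(I_2\mid X)+\HH(I_1\mid Y).
$$
By \eqref{gibbs} with $f(0)=1$ and $f(1)=\delta$,
$$
\HH(I_1)+\HH(I_2)\le\delta\log(1/\delta)+2\delta\le\HH(I)+2\delta .
$$
Next, $I_2$ vanishes when $X=x_0$, and $I_1$ vanishes when $Y=x_0$. For the other values of $X$ and $Y$ we use \eqref{gibbs} with $f(0)=1$ and $f(1)=\kappa$. This gives
\begin{align*}
\HH(I_2\mid X)+\HH(I_1\mid Y)&\le\delta\log(1/\kappa)+\kappa\,\PP(X\ne x_0)+\kappa\,\PP(Y\ne x_0)\\
&\le\delta\log(1/\kappa)+2\kappa\,\HH(X)+\delta .
\end{align*}
Insert these bounds in \eqref{onevar2}. Since $4\delta\le6\,\EE\log(1+|W|)$, we obtain \eqref{onevar}.

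Now let $X_p$ and $Y_p$ be the exponents of the prime $p$ in $h$ and $h'$, and let $\cF_p$ be generated by the exponents of all smaller primes in both numbers. By the chain rule,
$$
\HH(h,h')=\sum_p\HH(X_p,Y_p\mid\cF_p),
$$
while
$$
\HH(h)\ge\sum_p\HH(X_p\mid\cF_p),\quad\HH(h')\ge\sum_p\HH(Y_p\mid\cF_p),\quad\HH(a/b)\ge\sum_p\HH(Y_p-X_p\mid\cF_p).
$$
Apply \eqref{onevar} to $X_p,Y_p$ conditionally on $\cF_p$ and sum over $p$. As $\tau(ab)=\prod_p(1+|Y_p-X_p|)$, we find that
$$
2\HH(h,h')-\HH(h)-\HH(h')\le\HH(a/b)+2\kappa\,\HH(h)+\log(1/\kappa)\,\EE\,\omega(ab)+8\,\EE\log\tau(ab).
$$
By symmetry the left hand side is $2\HH(h'\mid h)$, and the coprime integers $a$ and $b$ have the same law. Since $\HH(a/b)\le\HH(a)+\HH(b)$, the lemma follows.
\end{proof}

\subsection{The random walk}

We now begin the proof of Theorem \ref{tcos}. Put
$$
\ve:=\frac{\min\{c-1,1\}}{10},\qquad\alpha:=\frac{\log(1/\ve)}{\log(1+\ve/2)},\qquad\gamma_0:=\frac1{2\alpha+2},\qquad\rho:=\exp(-K^{\gamma_0}).
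$$
Suppose that $K$ is large and that the inequality of the theorem fails. For the rest of \S\ref{cosets}, the notation $o(\cdot)$ refers to $K\to\infty$, at a rate depending only on $c,C_1,R$.

A \emph{cell of height $h$} is a coset of $G_h$ contained in $U_h$. We form a multigraph on the cells as follows. For each $z\in G_N$ choose $M_K(z)$ disjoint $K$-pairs in $\{h:z\in U_h\}$. For each chosen pair $\{h,h'\}$, join the cells $z+G_h$ and $z+G_{h'}$ by an edge labelled $z$. The edges at a cell then carry distinct labels, all of which lie in that cell. By assumption there are more than $\rho\sum_\sigma\#\sigma$ edges, the sum being over all cells $\sigma$.

As long as some cell $\sigma$ has degree less than $\rho\,\#\sigma$, delete it together with its edges. This cannot remove every edge. We are left with a non-empty multigraph in which
\begin{equation}\label{deg}
\deg\sigma\ge\rho\,\#\sigma\qquad\text{for every cell }\sigma .
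\end{equation}
Let $(\sigma_t)_{t\in\Z}$ be the stationary simple random walk on it: $\sigma_0$ is chosen with probability proportional to its degree, and each step follows a uniformly chosen edge. This chain is reversible. Let $h_t$ be the height of $\sigma_t$, and let $\cP$ be generated by the $\sigma_t$ with $t\le0$. Consecutive cells intersect, and their heights form a $K$-pair.

For $k\ge0$ define
$$
F(k):=\EE\log[h_0,\ldots,h_k]-\EE\log h_0 .
$$
By stationarity,
$$
F(k)-F(k-1)=\EE\log\frac{[h_0,\ldots,h_k]}{[h_1,\ldots,h_k]}=\EE\log\frac{h_0}{(h_0,[h_1,\ldots,h_k])},
$$
which is non-negative and non-increasing in $k$. Thus $F$ is concave and $F(0)=0$. Moreover, if $h_1/h_0=a/b$ in lowest terms then $F(1)=\EE\log a=\EE\log b$. So $F(1)\ge K/2$ by \eqref{Kpair}.

We follow the walk until either $F$ slows down or we approach the end of the range in which \eqref{thin} is available.

\begin{lemma}\label{ltime}
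There is $k\in\N$ such that, with $x:=F(k)$ and $\lambda:=\lceil x^\ve\rceil$,
\begin{gather}
k=1\quad\text{or}\quad2Kk\le\log D,\label{adm}\\
x\ge K/2\quad\text{and}\quad Kk\le2x(\log x)^\alpha,\label{speed}
\end{gather}
and at least one of the following holds:
$$
\mathrm{(A)}\quad F(\lambda k)\le\ve\lambda x,\qquad\qquad\mathrm{(B)}\quad\log D<2K\lambda k .
$$
\end{lemma}

\begin{proof}
Start with $k_0:=1$. Given $k_i$, put $x_i:=F(k_i)$ and $\lambda_i:=\lceil x_i^\ve\rceil$. Stop if (A) or (B) holds for $k_i$, and otherwise put $k_{i+1}:=\lambda_ik_i$. Since $\lambda_i\ge2$, the process stops, and every $k_i$ satisfies \eqref{adm}. If we do not stop at $k_i$ then, $K$ being large,
$$
x_{i+1}>\ve\lambda_ix_i\ge x_i^{1+\ve/2}\qquad\text{and}\qquad x_{i+1}/k_{i+1}>\ve\,x_i/k_i .
$$
Hence $\log x_i\ge(1+\ve/2)^i$ and $x_i/k_i\ge\ve^iK/2\ge\frac12K(\log x_i)^{-\alpha}$ at every stage.
\end{proof}

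From now on $k$, $x$ and $\lambda$ are as in Lemma \ref{ltime}. Define
$$
L_t:=[h_t,\ldots,h_k]\quad(0\le t\le k),\qquad\beta_t:=L_{t-1}/L_t\quad(1\le t\le k),
$$
and write $\vv L:=(L_0,\ldots,L_k)$ and $\bb:=(\beta_1,\ldots,\beta_k)$. Note that
\begin{equation}\label{prod}
\beta_1\cdots\beta_k=L_0/h_k\qquad\text{and}\qquad\EE\log(L_0/h_k)=\EE\log(L_0/h_0)=x .
\end{equation}
Let $J$ be the expected number of $t$ with $\beta_t>1$.

\begin{lemma}\label{lJ}
We have $J\le5x/\log x$ and $J\log(1/\rho)=o(x)$.
\end{lemma}

\begin{proof}
A prime $p$ divides $\beta_t$ exactly when its exponent in $h_{t-1}$ exceeds its exponent in each of $h_t,\ldots,h_k$. By Lemma \ref{lrec}, the expected number of such $t$ is at most $2\sqrt k$. We use this for $p\le x^{1/4}$. Any other $\beta_t>1$ exceeds $x^{1/4}$. By \eqref{prod} and \eqref{speed},
$$
J\le2x^{1/4}\sqrt k+4x/\log x\le5x/\log x .
$$
We also have $J\le k\le2x(\log x)^\alpha/K$. Use the first bound if $\log x\ge K^{1/(\alpha+1)}$ and the second otherwise. In both cases $J\le5xK^{-2\gamma_0}$, and so $J\log(1/\rho)\le5xK^{-\gamma_0}$.
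\end{proof}

\subsection{Entropy of $\vv L$ from below}

\begin{lemma}\label{llow}
We have $\HH(\vv L\mid\cP)\ge cx-o(x)$.
\end{lemma}

\begin{proof}
Let $\vv l=(l_0,\ldots,l_k)$ be a possible value of $\vv L$, and let $j$ be the number of $t$ with $l_{t-1}\ne l_t$. First we check that
\begin{equation}\label{range}
l_0/l_k\le D_{l_k}.
\end{equation}
If $k=1$ this is part of \eqref{Kpair}. In general $\beta_t$ divides $h_{t-1}/(h_{t-1},h_t)$, which is less than $e^{2K}$. So if $k>1$ then $l_0/l_k\le e^{2Kk}\le D$ by \eqref{adm}.

Fix a cell $\sigma$ of height $l_k$, and suppose that $\vv L=\vv l$ and $\sigma_k=\sigma$. The cells $\sigma_t,\ldots,\sigma_k$ are cosets of subgroups of $G_{l_t}$ and consecutive ones intersect. Hence they lie in a single coset of $G_{l_t}$. It follows that $\sigma\subset\sigma_0+G_{l_0}$, and that each of the events
$$
\Omega_t:\qquad[h_{t-1},l_t]=l_{t-1}\quad\text{and}\quad\sigma_t\subset\sigma+G_{l_t}\qquad\qquad(1\le t\le k)
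$$
occurs.

Condition on the walk up to time $t-1$, and assume that $[h_{t-1},l_t]=l_{t-1}$. For $\Omega_t$ to occur, the label of the next edge must lie in $\sigma_{t-1}\cap(\sigma+G_{l_t})$. This set has at most
$$
(h_{t-1},l_t)^r=(l_t/l_{t-1})^r\,\#\sigma_{t-1}
$$
elements. The labels at $\sigma_{t-1}$ are distinct, so by \eqref{deg} the conditional probability of $\Omega_t$ is at most $\rho^{-1}(l_t/l_{t-1})^r$. When $l_{t-1}=l_t$ we use the bound $1$ instead. Multiplying over $t$ gives
$$
\PP(\vv L=\vv l,\ \sigma_k=\sigma\mid\cP)\le\rho^{-j}(l_k/l_0)^r .
$$

This probability vanishes unless $h_0\mid l_0$ and $\sigma$ lies in the coset $\sigma_0+G_{l_0}$. By \eqref{thin} and \eqref{range}, that coset contains at most $C_1(l_0/l_k)^{r-c}$ cells of height $l_k$. Summing over $\sigma$ we obtain
$$
\PP(\vv L=\vv l\mid\cP)\le C_1\rho^{-j}(l_0/l_k)^{-c}.
$$
In view of \eqref{prod}, this yields $\HH(\vv L\mid\cP)\ge cx-J\log(1/\rho)-\log C_1$. Now apply Lemma \ref{lJ}.
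\end{proof}

\subsection{Entropy of $\vv L$ from above}

\begin{lemma}\label{lup}
We have $\HH(\vv L\mid\cP)\le(1+5\ve)x+o(x)$.
\end{lemma}

\begin{proof}
Let $w:=(\log x)^{-\alpha}$. Apply \eqref{gibbs} to each $\beta_t$, with $f(1)=1$ and $f(\beta)=w\beta^{-1-\ve}$ for $\beta\ge2$. By \eqref{prod}, Lemma \ref{lJ} and \eqref{speed},
\begin{equation}\label{Hbeta}
\HH(\bb)\le(1+\ve)x+J\log(1/w)+kw\,\zeta(1+\ve)=(1+\ve)x+o(x).
\end{equation}
The vector $\vv L$ is determined by $\bb$ together with either one of $L_0$ and $h_k$. We show that this last piece of information is cheap.

\medskip
\noindent\emph{Case} (A). Put
$$
P:=[h_{-\lambda k},\ldots,h_0]/h_0,\qquad u:=(L_0/h_0,P),\qquad v:=\frac{L_0}{h_0u}=\frac{[h_{-\lambda k},\ldots,h_k]}{[h_{-\lambda k},\ldots,h_0]} .
$$
By concavity and (A),
$$
\EE\log v=F(\lambda k+k)-F(\lambda k)\le F(\lambda k)/\lambda\le\ve x .
$$
So \eqref{gibbs} with the weights $v^{-2}$ gives $\HH(v)\le2\ve x+\log\zeta(2)$.

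The integer $P$ is $\cP$-measurable and $u$ divides it. Also $\EE\log u\le x$. By \eqref{gibbs} with the weights $d^{-\ve}$ on the divisors of $P$,
$$
\HH(u\mid\cP)\le\ve x+\EE\log\sum_{d\mid P}d^{-\ve}.
$$
With $y:=\lambda x$ we have $\EE\log P=F(\lambda k)\le y$ and
$$
\log\sum_{d\mid P}d^{-\ve}\ll\sum_{p\mid P}p^{-\ve}\ll y^{1-\ve}+y^{-\ve}\log P,
$$
where the implied constants depend only on $\ve$. Since $y^{1-\ve}\ll x^{1-\ve^2}$, it follows that $\HH(u\mid\cP)\le\ve x+o(x)$. As $L_0=h_0uv$, we conclude that
$$
\HH(\vv L\mid\cP)\le\HH(\bb)+\HH(u\mid\cP)+\HH(v)\le(1+4\ve)x+o(x).
$$

\medskip
\noindent\emph{Case} (B). By \eqref{speed},
$$
\HH(h_0)\le\log\#S\le R\log D<2RK\lambda k\ll Rx^{1+\ve}(\log x)^\alpha .
$$
Hence $\kappa\,\HH(h_0)=o(x)$ for $\kappa:=x^{-2\ve}$. Let $b:=[h_0,h_k]/h_k$ be the denominator of $h_k/h_0$. It divides $\beta_1\cdots\beta_k$, so that $\EE\log b\le x$. On separating the primes up to $\sqrt x$ from the rest we get $\EE\,\omega(b)\le\sqrt x+2x/\log x$, and therefore
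$$
\log(1/\kappa)\,\EE\,\omega(b)\le4\ve x+o(x).
$$
The divisor bound $\tau(l)\ll_\delta l^\delta$, valid for every $\delta>0$, shows that $\EE\log\tau(\beta_1\cdots\beta_k)=o(x)$. This quantity bounds both $\EE\log\tau(b)$ and $\HH(b\mid\bb)$.

By reversibility the joint law of $h_0$ and $h_k$ is symmetric. Lemma \ref{lgcd} now gives $\HH(h_k\mid h_0)\le\HH(b)+4\ve x+o(x)$. Since $b$ is a function of $h_0$ and $h_k$,
\begin{align*}
\HH(\vv L\mid\cP)&\le\HH(h_k\mid h_0)+\HH(\bb\mid h_0,h_k)\\
&\le\HH(b)+\HH(\bb\mid b)+4\ve x+o(x)\\
&=\HH(\bb)+\HH(b\mid\bb)+4\ve x+o(x).
\end{align*}
Together with \eqref{Hbeta}, this proves the lemma.
\end{proof}

Since $c>1+5\ve$, Lemmas \ref{llow} and \ref{lup} contradict each other once $K$ is large enough in terms of $c$, $C_1$ and $R$. This proves Theorem \ref{tcos}.

\section{Independence on average}\label{indep}

We turn to Theorem \ref{tind}. If $\Theta$ is bounded we may take every $B'_\q$ to be empty, so assume that $\Theta$ is large. Heights with $\nu_h=0$ contribute nothing and are ignored. Put
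$$
S:=\{h\le Q:\nu_h>0\},\quad Y:=\Theta^{1/4},\quad c:=1+\frac\eta2,\quad c':=1+\frac\eta4,\quad D_h:=\nu_h^{-1/c}.
$$
For $h,h'\in S$ we continue to write $h'/h=a/b$ in lowest terms. We say that $h$ and $h'$ are \emph{linked} if
\begin{equation}\label{linked}
ab>Y,\qquad a\le D_h,\qquad b\le D_{h'},\qquad(ab)^{-c'}\le\nu_h/\nu_{h'}\le(ab)^{c'} .
\end{equation}
This relation is symmetric. Pairs that are not linked will be estimated directly. Overlaps between linked heights will be removed with the help of Theorem \ref{tcos}.

\subsection{Measure of $B_\q\cap B_{\q'}$}

For any $A\subset\T^m$, $\vv y\in\T^m$ and $b\in\N$,
\begin{equation}\label{grid}
\#\{\vv w\in(b^{-1}\Z/\Z)^m:\vv y+\vv w\in A\}\le b^m|A^{(1/b)}| .
\end{equation}
Indeed, the open cubes of side $1/b$ centred at the points $\vv y+\vv w\in A$ are disjoint and lie in $A^{(1/b)}$. For $h,h'\in S$ define
$$
\Delta(h,h'):=\sum_{\substack{\q,\q'\in\cC\\|\q|=h,\ |\q'|=h'}}\big(|B_\q\cap B_{\q'}|-|B_\q||B_{\q'}|\big)^+ .
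$$

\begin{lemma}\label{lover}
We have
\begin{equation}\label{over}
\Delta(h,h')\ll\min\{\nu_h,\nu_{h'}\}\qquad\text{and}\qquad\Delta(h,h')\ll\nu_h\nu_{h'}b^{-\eta}+\nu_hb^{-1-\eta}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lspr} only parallel vectors contribute. These have the form $\q=b\vv k$ and $\q'=a\vv k$, where $\vv k\in\Z^n$ and $|\vv k|=h/b=h'/a$. There are $O((h/b)^{n-1})$ such $\vv k$, and the first bound follows.

Again by Lemma \ref{lspr},
$$
|B_\q\cap B_{\q'}|=\int_{\T^m}1_{A_h}(b\vv y)\,1_{A_{h'}}(a\vv y)\,d\vv y .
$$
Replace $\vv y$ by $\vv y+\vv w$ and average over $\vv w\in(b^{-1}\Z/\Z)^m$. The first factor is unchanged, and $a\vv w$ runs over the same group as $\vv w$. By \eqref{grid} and \eqref{R},
$$
|B_\q\cap B_{\q'}|\le|A_h||A_{h'}^{(1/b)}|\le|A_h||A_{h'}|+C|A_h|b^{-\eta}\big(|A_{h'}|+b^{n-2}\big).
$$
Summing over $\vv k$ and using $|A_{h'}|\le\nu_{h'}$ gives the second bound.
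\end{proof}

\begin{lemma}\label{lunl}
The sum of $\Delta(h,h')$ over the pairs $h,h'\in S$ that are not linked is $O(\Xi\,\Theta^{1-\eta^2/32})$.
\end{lemma}

\begin{proof}
A pair is determined by $h,a,b$. Up to interchanging $h$ and $h'$, every pair that is not linked falls under one of the following four cases. In each of them we use \eqref{over}.

\smallskip
\noindent(i) $ab\le Y$. The first bound gives a total of $O(\Xi Y^2)$.

\smallskip
\noindent(ii) $\nu_{h'}<(ab)^{-c'}\nu_h$. The first bound gives a total of $O(\zeta(c')^2\,\Xi)$.

\smallskip
\noindent(iii) $ab>Y$ and $a\le b^{\eta/2}$. Then $b>Y^{1/2}$, and the second bound gives a total of
$$
\ll\Xi^2Y^{-\eta/2}+\Xi\sum_bb^{-1-\eta/2}\ll\Xi^2Y^{-\eta/2}+\Xi .
$$

\noindent(iv) $ab>Y$, $a>b^{\eta/2}$, $b>a^{\eta/2}$ and $b>D_{h'}$. Then $b>Y^{\eta/4}$ and $b^{-1-\eta}<\nu_{h'}b^{-\eta/2}$. The second bound gives a total of $O(\Xi^2Y^{-\eta^2/8})$.

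\smallskip
\noindent The lemma follows because $Y=\Theta^{1/4}$ and $\Xi\le\Theta$.
\end{proof}

\subsection{Linked heights on average}

For $T\subset S$ let $M(T)$ be the largest number of disjoint linked pairs in $T$. Let $N$ be the least common multiple of the elements of $S$. For $\vv u\in\T^{n-1}$ and $\vv y\in\T^m$ put
$$
T(\vv u,\vv y):=\{h\in S:h\vv u=\vv0,\ h\vv y\in A_h\}.
$$
This set is empty unless $N\vv u=\vv0$. The variable $\vv u$ will record the direction of $\q$; when $n=1$ it takes a single value.

\begin{lemma}\label{lmatch}
With $\gamma_0=\gamma_0(c)$ as in Theorem \ref{tcos},
$$
\sum_{\vv u\in(N^{-1}\Z/\Z)^{n-1}}\ \int_{\T^m}M\big(T(\vv u,\vv y)\big)\,d\vv y\ \ll\ \Xi\,e^{-(\log Y)^{\gamma_0}}.
$$
\end{lemma}

\begin{proof}
If $h$ and $h'$ are linked, then by \eqref{linked}
$$
c\,|\log D_h-\log D_{h'}|\le c'\log(ab)\le c'(\log D_h+\log D_{h'})
$$
and $\log D_h+\log D_{h'}>\log Y$. Put $R_0:=(c+c')/(c-c')$ and $\Lambda:=(\log Y)/(1+R_0)$. Then $\log D_h$ and $\log D_{h'}$ are within a factor $R_0$ of each other, and both are at least $\Lambda$. So every linked pair lies in one of the sets
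$$
S_i:=\{h\in S:R_0^i\Lambda\le\log D_h<R_0^{i+2}\Lambda\}\qquad(i\ge0).
$$
Each $h$ lies in at most two of these sets. Since $\sum_{h\in S}D_h^{-c}\le\Theta=e^{4(1+R_0)\Lambda}$, we have
$$
\#S_i\le D^R,\qquad\text{where }D:=\exp(R_0^i\Lambda)\text{ and }R:=4(1+R_0)+cR_0^2 .
$$

Take $r:=n-1+m$ and fix $\vv y\in\T^m$. For $h\in S$ let
$$
U_h(\vv y):=\{(\vv u,\vv w)\in G_N:h\in T(\vv u,\vv y+\vv w)\}.
$$
This is a union of cosets of $G_h$. Suppose that $hb\mid N$ and $b\le D_h$. Multiplication by $h$ maps a coset of $G_{hb}$ onto a coset of $G_b$, with fibres of equal size. By \eqref{grid} and \eqref{R}, the proportion of the former coset that lies in $U_h(\vv y)$ is therefore at most
$$
b^{1-n}|A_h^{(1/b)}|\le(1+C)\nu_h+Cb^{-1-\eta}\le(2C+1)b^{-c}.
$$
Thus for each $i$ the sets $U_h(\vv y)$, $h\in S_i$, form a thin system with $C_1=2C+1$.

Every linked pair in $S_i$ is a $K$-pair for some $K=2^j\log Y$ with $j\ge0$. Split a collection of disjoint linked pairs according to $i$ and $j$, and apply Theorem \ref{tcos} to each part. We get
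$$
\sum_{(\vv u,\vv w)\in G_N}M\big(T(\vv u,\vv y+\vv w)\big)\le2\sum_{j\ge0}e^{-(2^j\log Y)^{\gamma_0}}\sum_{h\in S}\#U_h(\vv y)\ll e^{-(\log Y)^{\gamma_0}}\sum_{h\in S}\#U_h(\vv y).
$$
Finally $\int\#U_h(\vv y)\,d\vv y=N^m\nu_h$. Integrating over $\vv y$ and dividing by $N^m$ completes the proof.
\end{proof}

\subsection{The finale}

For each $T\subset S$ fix a collection of $M(T)$ disjoint linked pairs in $T$, and let $T'$ be what remains of $T$ when their members are removed. By maximality, $T'$ contains no linked pair. For primitive $\vv v\in\cC$ let
$$
T_{\vv v}(\X):=\{|\q|:\q\in\cC\text{ is a multiple of }\vv v,\ \X\in B_\q\}\cap S .
$$
For a multiple $\q\in\cC$ of $\vv v$ define
$$
B'_\q:=\{\X\in\I^{nm}:|\q|\in T_{\vv v}(\X)'\}\ \subset\ B_\q .
$$

Suppose that $|\q|$ and $|\q'|$ are linked. If $\q$ and $\q'$ are parallel then $B'_\q\cap B'_{\q'}$ is empty. If they are not, then $|B'_\q\cap B'_{\q'}|\le|B_\q||B_{\q'}|$ by Lemma \ref{lspr}. So linked heights contribute nothing to \eqref{var}, and Lemma \ref{lunl} gives \eqref{var} for any fixed $\gamma<1$.

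It remains to prove \eqref{loss}. By construction,
\begin{equation}\label{loss2}
\sum_{\q\in\cC}|B_\q\setminus B'_\q|=2\sum_{\vv v}\int M\big(T_{\vv v}(\X)\big)\,d\X .
\end{equation}
Let $i$ be the index that defines the cone. Let $\vv u(\vv v)\in\T^{n-1}$ be obtained from $\vv v/|\vv v|$ by deleting the $i$-th coordinate, which is $\pm1$, and reducing modulo one. Each $\vv u$ arises from at most $3^{n-1}$ vectors $\vv v$. As $\vv v$ is primitive, $h\vv u(\vv v)=\vv0$ if and only if $|\vv v|$ divides $h$. Hence
$$
T_{\vv v}(\X)=\{d|\vv v|\in S:d\,\vv v\X\in A_{d|\vv v|}\},\qquad T(\vv u(\vv v),\vv y)=\{d|\vv v|\in S:d\,|\vv v|\vv y\in A_{d|\vv v|}\},
$$
where $d$ runs over $\N$. Both $\vv v\X$ and $|\vv v|\vv y$ are uniformly distributed in $\T^m$, so these two random sets have the same law. Lemma \ref{lmatch} and \eqref{loss2} now give \eqref{loss} with $\gamma=\gamma_0/2$. This proves Theorem \ref{tind}, and with it Theorems \ref{t1} and \ref{t3}.

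\section{The multivariable theory}\label{multi}

Suppose now that the target may depend on the vector $\q$ itself. All the targets could then be attached to a single ray, so the appropriate hypothesis is the case $n=1$ of \eqref{R}. It turns out to be sufficient.

\begin{theorem}\label{tmulti}
Let $n,m\ge1$. Let $A_\q\subset\T^m$, $\q\in\Z^n\nz$, be Borel sets satisfying $(\mathrm R_1)$ with the same $C$ and $\eta$, and suppose that $\sum_\q|A_\q|=\infty$. Then \eqref{asymp} holds for almost all $\X$, with $A_\q$ in place of $A_{|\q|}$ in the definitions of $\cN$ and $\Phi$.
\end{theorem}

\begin{proof}
Fix a cone. For each primitive $\vv v$ in it, apply the case $n=1$ of Theorem \ref{tind} to the sets $A_{h\vv v}$ with $1\le h\le Q/|\vv v|$, always with $\Theta=\Phi(Q)$. Pull the resulting subsets of $\T^m$ back under the measure preserving map $\X\mapsto\vv v\X$, and sum over $\vv v$. By Lemma \ref{lspr}, vectors on different rays contribute nothing to \eqref{var}. We thus obtain \eqref{loss} and \eqref{var} for the whole cone with $\Xi$ replaced by $\Phi(Q)$. The deduction of \eqref{asymp} in \S\ref{prelim} applies unchanged.
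\end{proof}

By Lemma \ref{lreg}, the theorem applies to $A_\q=E^{(\Psi(\q))}$ for any $\Psi:\Z^n\to\R^+$ and any $E\subset\T^m$ with $\dimB E<m-1$. For $E=\{\vv0\}$ this is the condition $m>1$ of \cite[Theorem 5]{BV}. The bound $m-1$ is best possible for every $n$: take $E=\{0\}\times\T^{m-1}$ and place the Duffin-Schaeffer example on one ray.

\section{The critical dimension}\label{crit}

In this section we prove Theorem \ref{t2}. For $n=m=1$ we take $E=\{0\}$ and the example of \cite{DS}, that is a function with $\sum\psi(h)=\infty$ and $|\cA_{1,1}(\psi,\{0\})|=0$. For $n=2$ we borrow their idea of using the divisors of a highly composite number as heights, and combine it with a target that is nearly invariant under multiplication by these divisors.

\begin{lemma}\label{lex}
There exist a countable compact set $E\subset[0,1]$ and a function $\psi:\N\to\R^+$ such that $\sum_hh\,|E^{(\psi(h))}|=\infty$ and $|\cA_{2,1}(\psi,E)|=0$.
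\end{lemma}

\begin{proof}
Put $\delta_0:=1/2$. For $i=1,2,\ldots$ we construct a number $\delta_i\in(0,\delta_{i-1}/2]$, a finite set $E_i\subset(0,\delta_{i-1})$ and a finite set $S_i$ of heights.

At stage $i$ choose $N$ whose sum of divisors $s$ satisfies $s/N\ge2^i/\delta_{i-1}$. In particular $N\ge1/\delta_{i-1}$. Choose $l\in\N$ with $\tau(N^{l+1})\le2\tau(N^l)$. Let $I\subset\T$ be an open arc centred at an irrational point, and put $I_g:=\{y\in\T:gy\in I\}$. If $I$ is short enough then the sets $I_g$ with $g\mid N^{l+1}$ are disjoint. Let
$$
Z:=\bigcup_{g\mid N^l}I_{Ng},\qquad Z^*:=\bigcup_{g\mid N^{l+1}}I_g,\qquad V:=Z\cap(0,\delta_{i-1}).
$$
Then $|Z^*|\le2|Z|$, and $dZ\subset Z^*$ for every $d\mid N$. Since $Z$ has period $1/N$, we have $|V|\ge\delta_{i-1}|Z|/2$. Put $k:=\lceil1/(s|V|)\rceil$. By taking $I$ short enough we ensure that $k$ exceeds all heights used earlier and that $1\le ks|V|\le2$. Let $S_i:=\{kd:d\mid N\}$.

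If $|\q|=kd\in S_i$ and $\q\X\in V$ modulo one, then $\q^*:=(N/d)\q$ satisfies $|\q^*|=kN$ and $\q^*\X\in Z^*$. There are $8kN$ integer vectors of norm $kN$. Hence
\begin{equation}\label{small}
\big|\{\X:\q\X\in V\text{ for some }\q\text{ with }|\q|\in S_i\}\big|\le8kN|Z^*|\le\frac{32kN|V|}{\delta_{i-1}}\le2^{6-i}.
\end{equation}

The set $V$ is a finite union of open intervals. So for all small $\delta_i$ there is a finite set $E_i$ with $E_i^{(\delta_i)}\subset V$ and $|E_i^{(\delta_i)}|\ge|V|/2$. We take $\delta_i$ so small that, in addition, the $\delta_i$-neighbourhood $W$ of $E_1\cup\dots\cup E_{i-1}\cup[0,\delta_i]$ satisfies $8ks|W|\le2^{-i}$. This completes stage $i$.

Let $E:=\{0\}\cup\bigcup_iE_i$, which is countable and compact. Let $\psi:=\delta_i$ on $S_i$ and $\psi:=0$ elsewhere. In the notation of stage $i$ we have $E_i^{(\delta_i)}\subset E^{(\delta_i)}\subset V\cup W$. The first inclusion gives
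$$
\sum_{h\in S_i}h\,|E^{(\psi(h))}|\ge ks|V|/2\ge1/2 ,
$$
so the series diverges. There are $8ks$ vectors $\q$ with $|\q|\in S_i$. By the second inclusion and \eqref{small}, the set of $\X$ for which \eqref{ineq} has a solution with $|\q|\in S_i$ has measure at most $65\cdot2^{-i}$. The Borel-Cantelli lemma shows that $|\cA_{2,1}(\psi,E)|=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $E_0\subset\R$ and $\psi$ be the example for $m=1$ given by \cite{DS} if $n=1$, and by Lemma \ref{lex} if $n=2$. If $m=1$ put $E:=E_0$. If $m>1$, choose disjoint finite subsets $P_1,P_2,\ldots$ of the support of $\psi$ with
$$
\sum_{h\in P_i}h^{n-1}|E_0^{(\psi(h))}|\ge i^{m-1}.
$$
Choose a finite set $F_i\subset[0,1/i]^{m-1}$ whose $\psi(h)$-neighbourhood covers this cube for every $h\in P_i$. Then
$$
E:=E_0\times\Big(\{\vv0\}\cup\bigcup_iF_i\Big)
$$
is countable and compact, and each $P_i$ contributes at least $1$ to $\sum h^{n-1}|E^{(\psi(h))}|$. If $\X\in\cA_{n,m}(\psi,E)$ then the first column of $\X$ lies in $\cA_{n,1}(\psi,E_0)$. Hence $|\cA_{n,m}(\psi,E)|=0$.

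Finally, $E$ lies in $\{0\}\times\R^{m-1}$ if $n=1$ and in $\R^m$ if $n=2$. So $\dimB E\le n+m-2$, and equality must hold by Theorem \ref{t1}.
\end{proof}

Theorems \ref{t1} and \ref{t2} determine the critical dimension exactly. We make no such claim for the error term in Theorem \ref{t3}, which is weaker than the square root error of Schmidt \cite{Sch} in the cases where that is available.

\medskip
\noindent\textbf{Problem.} For $n\le2$, does \eqref{asymp} hold with an error term $O(\Phi(Q)^{1-\delta})$, for some $\delta=\delta(\eta)>0$, whenever the targets satisfy \eqref{R}?

\end{document}
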